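\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\R^n_+}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\D}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A mean value proof of a half-space Liouville theorem]
{A mean value proof of the Liouville theorem for monotone solutions
of the Lane-Emden system in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Souplet recently showed that, for all $p,q\ge1$ and in every dimension,
the Dirichlet problem for the Lane-Emden system in a half-space has no
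nontrivial nonnegative solution which is nondecreasing in the normal
variable $t$, whatever its growth at infinity.
We give a short and elementary proof of this theorem. After odd reflection, two
applications of the mean value inequality for superharmonic functions yield
$u\le Ktu_t$ and $v\le Ktv_t$ when $pq>1$. Both components must then tend to
infinity with $t$, which the first-eigenfunction test rules out.
The proof needs no energy estimate, no limit profile and no operator theory.

We also shorten the proof of their companion theorem for $-\Delta u=f(u)$
with $f(s)/s$ nondecreasing.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

\subsection{Background}
Let $n\ge2$, write $x=(y,t)\in\R^{n-1}\times\R$, and let $\Rp=\{t>0\}$.
This paper deals with the Dirichlet problem for the Lane-Emden system,
\begin{equation}\label{eq:system}
 \begin{cases}
 -\Delta u=v^p,\quad -\Delta v=u^q&\text{in }\Rp,\\
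 u=v=0&\text{on }\partial\Rp,
 \end{cases}
\end{equation}
and with the related scalar problem
\begin{equation}\label{eq:scalar}
 \begin{cases}
 -\Delta u=f(u)&\text{in }\Rp,\\
 u=0&\text{on }\partial\Rp.
 \end{cases}
\end{equation}
Solutions are always nonnegative and classical, that is, their components
belong to $C^2(\Rp)\cap C(\overline{\Rp})$. Such problems arise when one rescales
near the boundary of a domain, and their Liouville theorems lead to
a priori estimates.

For $f(u)=u^p$ with $p>1$, positive solutions of \eqref{eq:scalar} were excluded
by Gidas and Spruck~\cite{GS} up to the Sobolev exponent. In the class of bounded
solutions, the range of exponents was enlarged by Dancer~\cite{Da} and
Farina~\cite{Fa}, and Chen, Lin and Zou~\cite{CLZ} reached all $p>1$ by proving
that $u$ is convex in $t$. Dupaigne, Sirakov and Souplet~\cite{DSS} obtained this
convexity, through a Moser iteration, from the sole assumption $u_t\ge0$.
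Solutions which are stable outside a compact set were then treated by Dupaigne,
Farina and Petitt~\cite{DFP}. For nonconvex $f$ in low dimensions, see Beuvin and
Farina~\cite{BF}.

For the system \eqref{eq:system}, results with restrictions on the exponents or
on the dimension can be found in \cite{BM,RZ,Co}. The whole range $p,q>1$ was
covered in \cite{CLZ} for bounded solutions, and by Li and Souplet~\cite{LS1} for
solutions bounded on finite strips. In \cite{LS2}, Li and Souplet removed all
bounds and assumed only $u_t,v_t\ge0$. They use stability and energy estimates to
construct the limit of the solution as $t\to\infty$, and compare the solution on
strips with an affine interpolant of this limit. The comparison rests on Kato's
inequality and on an $L^2$ contraction estimate for weighted Bessel potentials,
proved by the Schur test. Independently, Cheng, Huang and Zou~\cite{CHZ} excluded
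positive solutions that are stable outside a compact set, for all $p,q>0$. Their
theorem contains the monotone case. Its proof involves minimal solutions on
half-balls and strips, a doubling argument, and estimates for the iterates of a
linearized Green operator.

Our purpose is to show that the monotone case follows from elementary properties
of superharmonic functions.

\subsection{Main results}
The two theorems below are Theorems~1.1 and~1.2 of \cite{LS2}. Our contribution
lies in their proofs, and above all in that of the first one.

\begin{theorem}\label{thm:system}
Assume $n\ge2$ and $p,q\ge1$. Then $(0,0)$ is the only nonnegative classical
solution of \eqref{eq:system} such that $u_t\ge0$ and $v_t\ge0$ in $\Rp$.
\end{theorem}

Taking $p=q$ and $u=v$, we obtain in particular an elementary proof of the theorem
of \cite{DSS} for the Lane-Emden equation. Monotonicity is essential to our
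argument, which does not give the more general result of \cite{CHZ}.

\begin{theorem}\label{thm:scalar}
Assume $n\ge2$. Let $f\in C^1([0,\infty))$ be nonnegative, with $f(0)=0$,
$f\not\equiv0$ and $f(s)/s$ nondecreasing on $(0,\infty)$. Then $0$ is the only
nonnegative classical solution of \eqref{eq:scalar} such that $u_t\ge0$ in $\Rp$.
\end{theorem}

\subsection{Plan of the proofs}
In both cases the goal is the pointwise inequality
\begin{equation}\label{eq:goal}
 u\le K\,t\,u_t\quad\text{in }\Rp,
\end{equation}
together with its analogue for $v$. It makes a positive solution grow at least like
$t^{1/K}$. As in the convexity method of \cite{CLZ,DSS,LS1}, growth in the normal
direction is what produces the contradiction. However, any constant $K$ will do
here, so that rough local estimates are sufficient.

For the system, we extend $u$ and $v$ to odd functions of $t$. Then $u_t$ is
nonnegative and superharmonic in all of $\R^n$, and so its value at any point of a
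ball centered on $\{t=0\}$ controls the integral of $|u|$ over that ball
(Lemma~\ref{lem:mean}). Next, if $v\le Lv_t$ in a ball $D$ with center $x$,
then $\frac Lpu_t-u$ is superharmonic in $D$, whence
\[
 u(x)\le\frac Lp\,u_t(x)+\fint_D|u|.
\]
Up to a controlled error, a bound $L$ for $v/v_t$ thus gives the bound $L/p$ for
$u/u_t$, and then the bound $L/(pq)$ for $v/v_t$. When $pq>1$ this is a
gain, and \eqref{eq:goal} follows (Proposition~\ref{prop:key}). The case $p=q=1$
does not require \eqref{eq:goal}.

The idea of drawing a contraction from the factors $p$ and $q$ in the equations for
$u_t$ and $v_t$ comes from \cite[Proposition~5.8]{LS2}, where it is carried out in
$L^2(\R^{n-1})$. We apply it to the quotients $u/u_t$ and $v/v_t$ on a ball. These
are bounded by continuity, which is why no information at infinity is needed. The
shrinking of the balls is handled by the classical device of weighting the supremum
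with a power of the distance to the boundary, as in the interior Schauder estimates
\cite[Chapter~6]{GT}.

In Theorem~\ref{thm:scalar} there is no factor larger than one to exploit. There we
keep the strip comparison of \cite{LS2}, but replace the limit of $u$ as
$t\to\infty$ by the reflected solution $u(y,2T-t)$, familiar from the method of moving
planes. All functions involved are then classical, and one integration by parts
gives \eqref{eq:goal} with $K=2$. Like the proof in \cite{LS2}, this part uses the
interior estimate of Cabr\'e, Figalli, Ros-Oton and Serra~\cite{CFRS}, which plays no
role in Theorem~\ref{thm:system}.

Sections~\ref{sec:local} and~\ref{sec:system} contain the entire proof of
Theorem~\ref{thm:system}. Section~\ref{sec:scalar} is devoted to
Theorem~\ref{thm:scalar}.

\section{Reflection and local estimates}\label{sec:local}

The open ball of $\R^n$ with center $x$ and radius $R$ is denoted by $B_R(x)$, or
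by $B_R$ if $x=0$. We shall use two standard facts. First, if
$w\in C(\overline{B_r(x)})$ and $-\Delta w\ge0$ in $\D'(B_r(x))$, then
\begin{equation}\label{eq:mvi}
 w(x)\ge\fint_{B_r(x)}w.
\end{equation}
Second, let $D$ be a ball of radius $\rho$, with first Dirichlet eigenvalue
$\lambda_\rho=\lambda_1\rho^{-2}$ and eigenfunction $\varphi>0$. Since
$\partial_\nu\varphi\le0$ on $\partial D$, Green's formula shows that
\begin{equation}\label{eq:eigen}
 \int_D(-\Delta w)\varphi\le\lambda_\rho\int_Dw\varphi
 \qquad\text{whenever }0\le w\in C^2(\overline D).
\end{equation}

In this section and the next, $(u,v)$ is a solution of \eqref{eq:system} with
$p,q\ge1$ and $u_t,v_t\ge0$ in $\Rp$. We extend it to $\R^n$ by
$u(y,-t)=-u(y,t)$, $v(y,-t)=-v(y,t)$, and we set
\[
 a=|v|^{p-1},\qquad b=|u|^{q-1},
\]
with $a\equiv1$ if $p=1$ and $b\equiv1$ if $q=1$. The first lemma is the usual
reflection principle.

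\begin{lemma}\label{lem:reflection}
We have $u,v\in C^1(\R^n)$ and, in $\D'(\R^n)$,
\begin{equation}\label{eq:four}
 -\Delta u=av,\qquad-\Delta v=bu,\qquad
 -\Delta u_t=p\,av_t,\qquad-\Delta v_t=q\,bu_t.
\end{equation}
\end{lemma}

\begin{proof}
Given $R>0$, let $P$ be the Newtonian potential of $av\mathbf 1_{B_R}$, so that
$-\Delta P=av$ in $\D'(B_R)$. The density is bounded and odd in $t$, hence $P$ is
of class $C^1$ and odd in $t$. The function $u-P$ is continuous, odd in $t$, and
harmonic in $B_R\cap\Rp$. By the Schwarz reflection principle it is harmonic in $B_R$.
This gives $u\in C^1(\R^n)$ and the first equation, and the same argument applies
to $v$. Since $s\mapsto|s|^{r-1}s$ is of class $C^1$ for $r\ge1$, the last two
equations follow by differentiating the first two.
\end{proof}

We now bound the normal derivatives from below in terms of the solution.

\begin{lemma}\label{lem:mean}
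For all $R>0$ and $x\in B_R$,
\begin{equation}\label{eq:mean}
 \int_{B_R}|u|\le R\,|B_{2R}|\,u_t(x),\qquad
 \int_{B_R}|v|\le R\,|B_{2R}|\,v_t(x).
\end{equation}
In particular, if $(u,v)\not\equiv(0,0)$, then $u_t,v_t>0$ in $\R^n$ and $u,v>0$ in $\Rp$.
\end{lemma}

\begin{proof}
The functions $u_t,v_t$ are even in $t$, hence nonnegative in $\R^n$, hence
superharmonic in $\R^n$ by \eqref{eq:four}. On each vertical chord
$\{y\}\times(-\ell,\ell)$ of $B_R$ the function $u$ is odd and nondecreasing, so that
\[
 \int_{-\ell}^{\ell}|u(y,t)|\dd t\le2\ell\,u(y,\ell)
 =\ell\int_{-\ell}^{\ell}u_t(y,t)\dd t.
\]
We integrate in $y$, and use $\ell\le R$, $B_R\subset B_{2R}(x)$ and \eqref{eq:mvi}, to get
\[
 \int_{B_R}|u|\le R\int_{B_R}u_t\le R\int_{B_{2R}(x)}u_t\le R\,|B_{2R}|\,u_t(x).
\]
The proof for $v$ is identical. If $(u,v)\not\equiv(0,0)$, then by \eqref{eq:system}
neither component vanishes identically. Taking $R$ large in \eqref{eq:mean} gives
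$u_t,v_t>0$ at every point, and therefore $u,v>0$ for $t>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:system}}\label{sec:system}

\subsection{Pointwise control of the solution by its normal derivative}

\begin{proposition}\label{prop:key}
If $pq>1$, there exists $K=K(n,p,q)>0$ such that
\begin{equation}\label{eq:key}
 u\le K\,t\,u_t,\qquad v\le K\,t\,v_t\qquad\text{in }\Rp.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $(u,v)\not\equiv(0,0)$. Choose $\delta\in(0,1)$ so small that
$\kappa:=(1-\delta)^{-n}$ satisfies $\kappa^2<pq$. Fix $R>0$, and set
\[
 d(x)=R-|x|,\qquad M=\sup_{B_R}\frac{d^n\,u}{u_t},\qquad
 N=\sup_{B_R}\frac{d^n\,v}{v_t}.
\]
Since $u_t$ and $v_t$ are continuous and positive on $\overline{B_R}$, we have
$0\le M,N<\infty$.

\smallskip
\textbf{Step 1.} \textit{A superharmonic combination.}
Let $x\in B_R$ and $D=B_{\delta d(x)}(x)\subset B_R$. In $D$ we have
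$d\ge(1-\delta)d(x)$, hence $v\le Lv_t$ with the constant $L=\kappa N/d(x)^n$.
By \eqref{eq:four},
\begin{equation}\label{eq:super}
 -\Delta\Big(\frac Lp\,u_t-u\Big)=a\,(Lv_t-v)\ge0\quad\text{in }\D'(D).
\end{equation}
Using successively \eqref{eq:mvi}, $Lu_t\ge0$ and \eqref{eq:mean}, we deduce that
\[
 u(x)-\frac Lp\,u_t(x)\le\fint_D\Big(u-\frac Lp\,u_t\Big)
 \le\frac1{|D|}\int_{B_R}|u|
 \le R\Big(\frac{2R}{\delta d(x)}\Big)^nu_t(x).
\]

\smallskip
\textbf{Step 2.} \textit{Absorption.}
Multiply by $d(x)^n/u_t(x)$ and take the supremum over $x\in B_R$. This gives the
first of the inequalities
\[
 M\le\frac\kappa p\,N+\Big(\frac2\delta\Big)^nR^{n+1},\qquad
 N\le\frac\kappa q\,M+\Big(\frac2\delta\Big)^nR^{n+1},
\]
and the second is obtained by exchanging the two components. As $M,N$ are
finite and $\kappa^2<pq$, substituting each inequality into the other yields
$M,N\le CR^{n+1}$ with $C=C(n,p,q)$.

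Given $t>0$, take $R=2t$ and $x=(0,t)$, so that $d(x)=t$. We obtain \eqref{eq:key}
at the point $(0,t)$, with $K=2^{n+1}C$. The hypotheses are invariant under
translations in $y$, so \eqref{eq:key} holds throughout $\Rp$.
\end{proof}

\subsection{Completion of proof of Theorem~\ref{thm:system}}
Suppose that $(u,v)\not\equiv(0,0)$, so that $u,v>0$ in $\Rp$. Fix $\rho$ with
$\lambda_\rho<1$. We claim that, in some ball $D\Subset\Rp$ of radius $\rho$, the
function $w=u+v$ satisfies
\begin{equation}\label{eq:linear}
 -\Delta w=v^p+u^q\ge w.
\end{equation}
If $p=q=1$, any such ball will do. If $pq>1$, then $t^{-1/K}u$ and $t^{-1/K}v$ are
nondecreasing in $t>0$ by \eqref{eq:key}, hence
\[
 u(y,t)\ge t^{1/K}u(y,1),\qquad v(y,t)\ge t^{1/K}v(y,1)\qquad\text{for }t\ge1.
\]
Both $u(\cdot,1)$ and $v(\cdot,1)$ have a positive minimum on $\{|y|\le\rho\}$.
Therefore $u,v\ge1$ in $D=B_\rho((0,T))$ for $T$ large, and \eqref{eq:linear} holds there.

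Now \eqref{eq:linear} and \eqref{eq:eigen} give
$0<\int_Dw\varphi\le\lambda_\rho\int_Dw\varphi$, which is impossible since
$\lambda_\rho<1$. \qed

\begin{remark}
Exact homogeneity is not needed. Consider the system $-\Delta u=f(v)$,
$-\Delta v=g(u)$, where $f,g\in C^1([0,\infty))$ vanish at $0$ and satisfy
\[
 sf'(s)\ge pf(s)>0,\qquad sg'(s)\ge qg(s)>0\qquad\text{for }s>0,
\]
with $p,q\ge1$ and $pq>1$. Extend $f$ and $g$ to odd functions. The middle term in
\eqref{eq:super} becomes $\frac Lpf'(v)v_t-f(v)$. It is at least
$\frac1pvf'(v)-f(v)\ge0$ where $v>0$, and it is clearly nonnegative where $v\le0$.
Choosing $\lambda_\rho<\min\{f(1),g(1)\}$ in the last step, we see that
Theorem~\ref{thm:system} remains true for this system.
\end{remark}

\section{Proof of Theorem~\ref{thm:scalar}}\label{sec:scalar}

Throughout this section, $f$ is as in Theorem~\ref{thm:scalar}, and we suppose
that $u\not\equiv0$ solves \eqref{eq:scalar} with $u_t\ge0$. The proof of
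Lemma~\ref{lem:reflection}, with the odd extension of $f(u)$ in place of $av$, shows
that $u\in C^1(\overline{\Rp})$. Since $f'\ge0$, we have
\begin{equation}\label{eq:linearized}
 -\Delta u_t=f'(u)u_t\ge0\quad\text{in }\D'(\Rp).
\end{equation}
As $u_t\not\equiv0$, the strong maximum principle gives $u_t>0$, and hence $u>0$, in $\Rp$.

\subsection{A uniform local bound}
We need the following consequence of \cite[Theorem~1.2]{CFRS}. Let $g:\R\to[0,\infty)$ be
locally Lipschitz and of class $C^1$ on $(0,\infty)$. Let $0<w\in C^2(B_2)$ solve
$-\Delta w=g(w)$ and be stable, in the sense that $\int g'(w)\psi^2\le\int|\nabla\psi|^2$
for all $\psi\in C_c^\infty(B_2)$. Then
\begin{equation}\label{eq:CFRS}
 \|\nabla w\|_{L^2(B_1)}\le C(n)\|w\|_{L^1(B_2)}.
\end{equation}
The next lemma is known, and its proof follows \cite[Section~2.1]{LS2}; see also \cite{BF}.

\begin{lemma}\label{lem:L2}
There exists $C=C(n,f)$ such that $\int_{B_1(X)\cap\Rp}u^2\le C$ for all $X\in\R^n$.
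\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\Rp)$, testing \eqref{eq:linearized} with $\psi^2/u_t$ gives
\[
 \int f'(u)\psi^2=\int|\nabla\psi|^2-\int\Big|\nabla\psi-\psi\frac{\nabla u_t}{u_t}\Big|^2,
\]
so $u$ is stable. Pick $s_0>0$ with $c:=f(s_0)/s_0>0$. Then $f(s)\ge c(s-s_0)$ for all
$s\ge0$. Fix $\rho>2$ with $\lambda_\rho\le c/2$. If $X_n>\rho$, inequality
\eqref{eq:eigen} in $D=B_\rho(X)$ gives $\int_Du\varphi\le2s_0\int_D\varphi$, hence
$\int_{B_2(X)}u\le C$. The asserted bound now follows from Poincar\'e's inequality
and \eqref{eq:CFRS}, with $g(s)=f(s_+)$. It extends to all $X$ because the integral is
nondecreasing in $X_n$.
\end{proof}

\subsection{Comparison with the reflected solution on a finite strip}

\begin{proposition}\label{prop:scalar}
We have $u\le2tu_t$ in $\Rp$.
\end{proposition}

\begin{proof}
Fix $T>0$. On the closure of the strip $S=\R^{n-1}\times(0,T)$, define
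\[
 z(y,t)=u(y,2T-t)>0,\qquad h=\frac uz-\frac tT.
\]

\smallskip
\textbf{Step 1.} \textit{An energy inequality.}
We have $h\in C^2(S)\cap C^1(\overline S)$ and $h=0$ on $\partial S$. Since
$-\Delta z=f(z)$, $z\ge u$ and $z_t\le0$,
\[
 \operatorname{div}(z^2\nabla h)
 =uz\Big(\frac{f(z)}z-\frac{f(u)}u\Big)-\frac2T\,zz_t\ge0\quad\text{in }S.
\]
Let $\zeta=\zeta(y)$ be Lipschitz with compact support. Testing with $h_+\zeta^2$
and applying the Cauchy--Schwarz inequality, we find
\[
 \int_Sz^2|\nabla h_+|^2\zeta^2\le4\int_Sz^2h_+^2|\nabla\zeta|^2.
\]
On the other hand, $h(y,0)=0$ and $z$ is nonincreasing in $t$, so for $0<t<T$,
\[
 (z^2h_+^2)(y,t)\le t\,z^2(y,t)\int_0^t|\nabla h_+|^2(y,\tau)\dd\tau
 \le T\int_0^T\big(z^2|\nabla h_+|^2\big)(y,\tau)\dd\tau.
\]
Multiplying by $\zeta^2$ and integrating over $S$, we arrive at
\begin{equation}\label{eq:energy}
 \int_Sz^2h_+^2\zeta^2\le4T^2\int_Sz^2h_+^2|\nabla\zeta|^2.
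\end{equation}

\smallskip
\textbf{Step 2.} \textit{The sign of $h$.}
Put $\mu=1/(4T)$ and $I=\int_Sz^2h_+^2e^{-2\mu|y|}$. Since $zh_+\le u$,
Lemma~\ref{lem:L2} shows that $I<\infty$. Taking
$\zeta=(e^{-\mu|y|}-\varepsilon)_+$ in \eqref{eq:energy} and letting
$\varepsilon\downarrow0$, we get $I\le I/4$. Thus $I=0$, that is, $h\le0$ in $S$.
As $h(y,T)=0$, it follows that
\[
 0\le h_t(y,T)=\frac{2u_t(y,T)}{u(y,T)}-\frac1T.
\]
This is the assertion, since $y$ and $T$ are arbitrary.
\end{proof}

\subsection{Completion of proof of Theorem~\ref{thm:scalar}}
By Proposition~\ref{prop:scalar}, $u(y,t)\ge\sqrt t\,u(y,1)$ for $t\ge1$. Since
$u(\cdot,1)>0$, the integral of $u^2$ over $B_1((0,T))$ tends to infinity with $T$,
in contradiction with Lemma~\ref{lem:L2}. \qed

\end{document}
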